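# Strategy-Proof Probabilistic Social Choice Correspondences without Unanimity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study probabilistic social choice correspondences (PSCCs) for agents who rank sets of alternatives by conditional expected utility, using assessments from an arbitrary fixed set. Karmokar, Kumar and Sadhukhan (2026) characterized the unanimous and strategy-proof PSCCs in two cases: all assessments, and only the uniform one. We remove unanimity and allow every set of assessments. On strict preferences, a PSCC is strategy-proof if and only if it is nonperverse and an affine combination of *union rules*. These deterministic rules hold several ballots, each a choice by one agent or a binary vote, and select the union of the winners. When all assessments are allowed, single ballots suffice, and every strategy-proof PSCC is a constant plus a nonnegative combination of unilateral rules and binary votes. We determine exactly which sets of assessments have this property. Finally, under unanimity and with ties allowed, one nonuniform assessment already forces random dictatorship.

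## 1. Introduction

A committee that draws up a shortlist chooses a set of candidates, one of whom will be appointed later. If the committee may also draw lots, its procedure is a probabilistic social choice correspondence (PSCC). In the model of Barberà, Dutta and Sen (2001), each member has a utility function and an *assessment*, that is, a prior about who will be appointed. She ranks shortlists by conditional expected utility. Allowing all assessments gives the CEUC domain $\mathcal D_U$. Allowing only the uniform assessment gives the CEUCEP domain $\mathcal D_E$.

Karmokar, Kumar and Sadhukhan (2026) determine the unanimous and strategy-proof PSCCs on these two domains. On $\mathcal D_U$ they are the random dictatorships. On $\mathcal D_E$ they are the random bi-dictatorships, except with three alternatives and at least four agents, where they form the larger class of coalition-weighted rules.

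Unanimity is demanding in this model. An agent's best set is always a singleton, so a unanimous rule must shortlist one candidate whenever the members agree on who is best. This excludes every procedure that has to return two names, or one name from each of several fields. We therefore ask which PSCCs are strategy-proof when nothing else is assumed.

Our main result answers this for every set $\Lambda$ of admissible assessments and all numbers of agents and alternatives (Theorem 1). The building blocks are deterministic *union rules*, which select the union of the winners of several ballots. A PSCC is strategy-proof exactly when it is an affine combination of union rules and satisfies a sign condition, nonperversity. Negative coefficients cannot be avoided for any $\Lambda$.

Our second result shows that single ballots suffice precisely when $\Lambda$ is generic in an explicit sense (Theorem 2). This covers $\mathcal D_U$. In that case the weights can be taken nonnegative apart from a constant term, and no separate sign condition is needed.

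Our third result returns to unanimous rules. Random dictatorship holds for every $\Lambda$ that contains a nonuniform assessment (Theorem 3). So $\mathcal D_E$ is the only domain of this family on which other unanimous rules survive.

**Table 1. Characterization of strategy-proof PSCCs**

| Assessments | Preferences | Unanimity | Characterization | Theorem |
|---|---|---|---|---|
| Any, including CEUCEP | Strict | Not assumed | Nonperverse affine combinations of union rules | 1 |
| Generic, including CEUC | Strict | Not assumed | Constant plus nonnegative combination of unilateral rules and binary votes | 2 |
| Some nonuniform | Ties allowed | Assumed | Random dictatorships | 3 |

Like Gibbard's (1977) theorem, Theorems 1 and 2 concern strict preferences. They describe every strategy-proof rule on the full domain at all strict profiles. They do not classify the ways of breaking ties.

### 1.1 Related Literature

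The deterministic theory of these domains is due to Feldman (1980) and Barberà, Dutta and Sen (2001), who obtain dictatorship and bi-dictatorship. Rodríguez-Álvarez (2025) considers a common assessment and shows that unanimous and strategy-proof deterministic rules are dictatorial when it is generic. The closest paper to ours is Karmokar, Kumar and Sadhukhan (2026), whose model and incentive condition we use. Theorems 1 and 2 remove unanimity from their characterizations, and Theorem 3 strengthens their Theorem 1.

On the unrestricted domain, Gibbard (1977) shows without unanimity that every strategy-proof random rule is a mixture of unilateral and duple rules. The notions of localized and nonperverse rules are adapted from his paper. Farace (2026) proves that on *isometric* domains every strategy-proof rule is a constant plus a nonnegative combination of such rules. Isometry requires any two rankings to be joined by a shortest path of adjacent swaps. Our domains fail it, because exchanging $\{a\}$ and $\{b\}$ reverses $\{a\},\{a,b\},\{b\}$ at once. Theorem 2 uses Farace's form of representation and a normalization like his. It also shows that this form fails on $\mathcal D_E$.

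Unions of ballots on disjoint groups of alternatives are familiar from voting by committees, where sets are final outcomes (Barberà, Sonnenschein and Zhou, 1991; Barberà, Massó and Neme, 2005).

Our main proof uses the Heaviside basis of Varchenko and Gel'fand (1987). Eliminating one outcome at a time is modelled on triangular bases in equivariant cohomology (Guillemin and Zara, 2001). The passage from local to global incentive constraints follows Carroll (2012).

### 1.2 Organization of the paper

Section 2 sets up the model. Section 3 proves the general characterization. Sections 4 and 5 treat generic assessments and unanimous rules. Section 6 discusses negative coefficients and the CEUCEP domain. Three geometric lemmas are proved in the Appendix.

## 2. Preliminaries

There are $n\ge2$ agents, forming the set $N$, and $m\ge3$ alternatives, forming the set $A$. The family of nonempty subsets of $A$ is $\mathcal A$. For $y\in\mathbb R^A$, put $y(X)=\sum_{a\in X}y(a)$. We write $PQ$ for the union of disjoint sets $P$ and $Q$.

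An *assessment* is a probability vector $\lambda$ on $A$ with positive entries. Together with an injective $v:A\to\mathbb R$, it ranks sets by
$$v^\lambda(X)=\frac{\sum_{a\in X}\lambda(a)v(a)}{\lambda(X)}.$$

Fix a nonempty set $\Lambda$ of assessments. Let $\mathcal D_\Lambda$ be the set of weak orders on $\mathcal A$ obtained from some $v$ and some $\lambda\in\Lambda$. Different agents may use different members of $\Lambda$. Let $\mathcal S_\Lambda$ be the set of strict orders in $\mathcal D_\Lambda$, and write $\mathcal S_\lambda$ for $\mathcal S_{\{\lambda\}}$. The strict part of $R_i$ is $\succ_i$. Its best set, always a singleton, is its *top*. An *upper contour set* of $R$ is a family $\{Y:YRX\}$.

A *PSCC* maps profiles to lotteries on $\mathcal A$. For $U\subseteq\mathcal A$, write $\varphi_U=\sum_{X\in U}\varphi_X$. Let $e_X\in\mathbb R^{\mathcal A}$ be the unit vector of $X$. We identify a deterministic rule $f$ with the PSCC $e_f$.

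**Definition 1.** A PSCC $\varphi$ is *strategy-proof* if
$$\varphi_U(R_i,R_{-i})\ge\varphi_U(R_i',R_{-i})\tag{1}$$
for all $i,R_i,R_i',R_{-i}$ and every upper contour set $U$ of $R_i$. It is *unanimous* if it selects $\{a\}$ surely whenever every top is $\{a\}$. It is a *random dictatorship* if it selects the top of an agent drawn from a fixed distribution.

**Remark 1.** Perturbing $v$ refines any order in $\mathcal D_\Lambda$ to one in $\mathcal S_\Lambda$ and preserves its upper contour sets. Fixing such refinements extends any strategy-proof PSCC from $\mathcal S_\Lambda^n$ to $\mathcal D_\Lambda^n$. So the strategy-proof PSCCs on $\mathcal S_\Lambda^n$ are exactly the restrictions of those on $\mathcal D_\Lambda^n$.

A map $\psi:\mathcal S_\Lambda^n\to\mathbb R^{\mathcal A}$ is *localized* if $\psi_U(R_i,R_{-i})=\psi_U(R_i',R_{-i})$ whenever $U$ is an upper contour set of both $R_i$ and $R_i'$. Localized maps form a vector space. By (1), it contains every strategy-proof PSCC.

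## 3. Characterization of Strategy-proof PSCCs on $\mathcal S_\Lambda$

### 3.1 Union rules

Write $X\approx Y$, and call $X$ and $Y$ *equiprobable*, if $\lambda(X)=\lambda(Y)$ for all $\lambda\in\Lambda$. On $\mathcal D_E$ this means $|X|=|Y|$. On $\mathcal D_U$ it means $X=Y$.

A *ballot* is a deterministic rule of one of two kinds.

- A *menu rule* selects a fixed agent's best set from a fixed nonempty family of *options* in $\mathcal A$. Constant rules are included.
- A *binary vote* has two options $X,Y$ and a family of coalitions closed under supersets. It selects $X$ if $\{i:X\succ_iY\}$ belongs to the family, and $Y$ otherwise.

**Definition 2.** A *union rule* is a rule $f=b_1\cup\dots\cup b_r$, where the $b_k$ are ballots and one of the following holds.

- **(U1)** $r=1$.
- **(U2)** The options within each ballot are equiprobable, and options of different ballots are disjoint.
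- **(U3)** $r=2$, all options of both ballots are equiprobable, and each option of $b_1$ is equal to or disjoint from each option of $b_2$.

**Example 1.** Let the assessment be uniform. Splitting $A$ into fields and letting a designated agent choose one candidate in each gives a rule of type (U2). Bi-dictatorial rules are of type (U3). So is the union of the winners of a majority vote between $\{a\}$ and $\{b\}$ and a majority vote between $\{a\}$ and $\{c\}$. $\square$

**Lemma 1.** *Union rules are strategy-proof.*

*Proof.* For $\lambda\in\Lambda$ we have $v^\lambda(f)=\sum_kc_kv^\lambda(b_k)$ with positive $c_k$ that do not depend on the profile. In (U2), $c_k=\lambda(b_k)/\sum_l\lambda(b_l)$. In (U3), $c_1=c_2=\frac12$. A truthful report maximizes each $v^\lambda(b_k)$. $\square$

### 3.2 Adjacent preferences

Fix $\lambda\in\Lambda$. Put $w(a)=\lambda(a)v(a)$ and $p_X=\mathbf 1_X/\lambda(X)$, so that $v^\lambda(X)=\langle w,p_X\rangle$. A *wall* of $\lambda$ is a hyperplane $\{w:\langle w,p_X-p_Y\rangle=0\}$ with $X\ne Y$. For disjoint $P,Q$, let $[P,Q]$ denote the wall on which they tie.

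The chambers cut out by the walls correspond to the orders in $\mathcal S_\lambda$. Two orders are *adjacent across* $H$ if their chambers share a facet in $H$. A generic segment between two chambers crosses one wall at a time, and each wall at most once.

The *$H$-classes* are the indifference classes at a point of $H$ lying on no other wall. Each consists of the sets $X$ with $p_X$ on one line normal to $H$. Hence classes of different walls share at most one set. A class is *nontrivial* if it has at least two members.

**Lemma 2.** *Let $H$ be the wall on which $X\ne Y$ tie.*

1. *If $X$ and $Y$ intersect, are not nested, and $\lambda(X)\ne\lambda(Y)$, then $\{X,Y\}$ is the only nontrivial $H$-class.*
2. *Otherwise $H=[P,Q]$ for a unique pair of disjoint sets. Its nontrivial classes are $\{P,PQ,Q\}$ and, if $\lambda(P)=\lambda(Q)$, also $\{PW,QW\}$ for all nonempty $W\subseteq A\setminus PQ$.*

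A *jump* of $\psi$ across $H$ by agent $i$ is a difference $\psi(R_i,R_{-i})-\psi(R_i',R_{-i})$ with $R_i,R_i'$ adjacent across $H$. Let $V_H\subseteq\mathbb R^{\mathcal A}$ consist of the vectors that sum to zero on every $H$-class. The two orders differ only by reversing each class, so the jumps of a localized map across $H$ lie in $V_H$.

Taking such differences for two or three distinct agents gives *double* and *triple jumps*. The differences commute, so these lie in $V_H$ for every wall involved.

**Definition 3.** A map is *nonperverse* if the following holds for every $\lambda\in\Lambda$. In every jump as above and every nontrivial $H$-class, the coordinate of the $R_i$-best member is nonnegative and that of the $R_i$-worst member is nonpositive.

Call a pair of distinct intersecting sets a *link*. By Lemma 2, the links are the pairs of consecutive members of a class. A jump of a localized map can therefore be written uniquely as
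$$\sum t_{XY}(e_X-e_Y),\tag{2}$$
summed over the links in $H$-classes, oriented so that $X\succ_iY$. Nonperversity says that all $t_{XY}\ge0$.

**Lemma 3.** *Let $\lambda,\lambda'\in\Lambda$.*

1. *Every upper contour set of an order in $\mathcal S_\lambda$ is an upper contour set of some order in $\mathcal S_{\lambda'}$. A localized map is determined by its restriction to $\mathcal S_{\lambda'}^n$.*
2. *Let $R,R'\in\mathcal S_\lambda$ be adjacent across $H$, and let $L$ be a nontrivial $H$-class. Then $L$ is a class of a wall $G$ of $\lambda'$. Moreover, there are $\hat R,\hat R'\in\mathcal S_{\lambda'}$, adjacent across $G$, such that each member of $L$ has the same sets above it in $R$ as in $\hat R$, and in $R'$ as in $\hat R'$.*

The next lemma lists the ways in which two agents can interact across different walls.

**Lemma 4.** *Let $y\ne0$ be a double jump of a localized map across distinct walls $H,H'$ of $\lambda$. Then one of the following holds.*

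**(a)** *$H=[P,Q]$ and $H'=[P',Q']$, where the four sets are pairwise disjoint, $P\approx Q$ and $P'\approx Q'$. The vector $y$ is a linear combination of the vectors*
$$e_{PP'W}-e_{PQ'W}-e_{QP'W}+e_{QQ'W},$$
*with $W$ possibly empty and disjoint from the four sets.*

**(b)** *$H=[C,Q]$ and $H'=[C,Q']$, where the three sets are pairwise disjoint and equiprobable. The vector $y$ is a multiple of*
$$e_C-e_{CQ}-e_{CQ'}+e_{QQ'},$$
*and it lies in $V_G$ for no third wall $G$.*

**Lemma 5.** *A localized and nonperverse map $\psi$ satisfies (1).*

*Proof.* Let $U$ be an upper contour set of $R_i$, and let $R_i'\in\mathcal S_\lambda$. By Lemma 3 and localization, we may assume $R_i\in\mathcal S_\lambda$. Follow a generic segment from $R_i$ to $R_i'$. Just before it crosses a wall $H$, the current order agrees with $R_i$ on each $H$-class. So $U$ meets each class in a top segment, and $\psi_U$ does not rise at the crossing. $\square$

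### 3.3 The characterization

**Theorem 1.** *Let $\Lambda$ be any nonempty set of assessments. A PSCC $\varphi$ on $\mathcal S_\Lambda^n$ is strategy-proof if and only if it is nonperverse and*
$$\varphi=\sum_k\alpha_kf^k$$
*for finitely many union rules $f^k$ and real numbers $\alpha_k$ with sum one.*

*Proof.* (*If part*) By Lemma 1, $\varphi$ is localized. Apply Lemma 5.

(*Only-if part*) Nonperversity follows from (1), since the sets ranked above a class receive the same total probability at both adjacent orders. We prove that every localized map is a linear combination of union rules. For a PSCC, summing all coordinates then shows that the coefficients add to one.

Fix $\lambda\in\Lambda$. By Lemma 3, it is enough to obtain equality on $\mathcal S_\lambda^n$, and all profiles below are taken there. Choose $\sigma\in\mathbb R^A$ with distinct subset sums. Say that $X$ is *earlier* than $Y$ if $\lambda(X)<\lambda(Y)$, or if $\lambda(X)=\lambda(Y)$ and $\sigma(X)>\sigma(Y)$.

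Let $\psi\neq0$ be localized, and let $X$ be the earliest set with $\psi_X\not\equiv0$. We will find a linear combination of union rules that has $X$-coordinate $\psi_X$ and vanishes on all earlier sets. Subtracting it and repeating proves the theorem.

**Step 1: Expanding $\psi_X$.** Let $\mathcal H$ be the set of walls $H$ for which the $H$-class of $X$ contains a later set. Choose such a set $Y_H$, and let $h_H(R)$ be the indicator that $R$ ranks $X$ above $Y_H$. Since $\psi$ vanishes on earlier sets, $\psi_X$ has nonzero jumps only across walls in $\mathcal H$.

Two kinds of walls in $\mathcal H$ are special.

- An *exchange wall* is $[P,Q]$ with $P\subsetneq X$, $Q\cap X=\emptyset$ and $P\approx Q$. Here $Y_H=(X\setminus P)\cup Q$, so $\sigma(Q)<\sigma(P)$. Its *support* is $PQ$.
- A *corner wall* is $[X,Q]$ with $Q\cap X=\emptyset$ and $Q\approx X$. Here $h_H$ indicates that $X$ is preferred to $Q$.

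Two walls are *compatible* if they are exchange walls with disjoint supports, or corner walls $[X,Q],[X,Q']$ with $Q\cap Q'=\emptyset$. Let $\mathcal N(H)$ consist of $H$ and the walls compatible with it.

Suppose a double jump across distinct walls has a nonzero $X$-coordinate. The vectors listed in Lemma 4 have disjoint supports, so $X$ is the earliest of the four sets in one of them. In case (b), this set is $C$. Hence:
$$\text{double jumps of }\psi_X\text{ across distinct incompatible walls vanish.}\tag{3}$$

Order $\mathcal H$ with the exchange walls first, by increasing size of support, then the corner walls, then the rest. Say that $B\subseteq\mathcal H$ *spans* a wall if that wall's normal is a linear combination of the normals of $B$. A set $I\subseteq\mathcal H$ is *nbc* (has no broken circuit) if no nonempty $B\subseteq I$ spans a wall of $\mathcal H$ that precedes all members of $B$. Subsets of nbc sets are nbc. Put $h_I=\prod_{H\in I}h_H$. We use the following result.

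> **Theorem** (Varchenko and Gel'fand, 1987; see also Dorpalen-Barry, 2021). *Take a finite ordered family of hyperplanes through the origin, and let $h_H$ indicate a chosen side of each. The products $h_I$ over the nbc sets $I$ form a basis of the real functions on its chambers.*

A function with no jumps outside a family of walls is constant on the chambers of that family. So there is a unique expansion
$$\psi_X(R_N)=\sum c(I_1,\dots,I_n)\prod_{i\in N}h_{I_i}(R_i)$$
over tuples of nbc sets. A *term* is a tuple with a nonzero coefficient. In a term, agent $i$ *holds* the walls in $I_i$.

Call $\mathcal G\subseteq\mathcal H$ *closed* if, for each nonempty $B\subseteq\mathcal G$, the first wall of $\mathcal H$ spanned by $B$ belongs to $\mathcal G$.

**Claim 1.** *(i) Singletons, pairs of corner walls, and the sets $\mathcal N(H)$ are closed.*

*(ii) Let $g$ be a function expanded as above, with a term $(I_k)_k$. If $\mathcal G$ is closed and $I_i\not\subseteq\mathcal G$, then some jump of $g$ by agent $i$ across a wall of $\mathcal H\setminus\mathcal G$, viewed as a function of the other preferences, has the term $(I_k)_{k\ne i}$.*

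**Proof of the claim:** (i) Singletons are clearly closed. This also settles $\mathcal N(H)$ when $H$ is of neither special kind. Let $G$ be the first wall spanned by $B$. It comes no later than any member of $B$.

Let $H$ be an exchange wall and $B\subseteq\mathcal N(H)$. Then $G$ is an exchange wall. Its normal is $t$ times that of $H$, plus a vector vanishing on the support of $H$. If $t=0$, then $G$ is compatible with $H$. If $t\ne0$, then $H\in B$ and the support of $G$ contains that of $H$. The ordering then forces equal supports, so $G=H$.

Now let $B$ consist of corner walls. Their normals $\mathbf 1_X-\mathbf 1_Q$ are constant on $X$, whereas normals of exchange walls are not. So $G$ is a corner wall $[X,Q'']$. If $B\subseteq\mathcal N([X,Q])$, all these normals are also constant on $Q$. Then $Q''$ is disjoint from $Q$ or contains it, and containment gives $Q''=Q$ by equiprobability. If $B\subseteq\{[X,Q],[X,Q']\}$, then $\mathbf 1_{Q''}$ is an affine combination of $\mathbf 1_Q$ and $\mathbf 1_{Q'}$. No three vertices of a cube are collinear, so $Q''\in\{Q,Q'\}$.

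(ii) By closedness, every nbc set of the subfamily $\mathcal G$ is nbc in $\mathcal H$. So a function of $R_i$ with no jumps outside $\mathcal G$ uses only subsets of $\mathcal G$ in its expansion. The coefficient of $\prod_{k\ne i}h_{I_k}$ in $g$ is a function of $R_i$ whose expansion uses $I_i$. It therefore has a nonzero jump outside $\mathcal G$. $\square$

**Step 2: Restricting the terms.**

**Claim 2.** *In any term, walls held by different agents are equal or compatible.*

**Proof of the claim:** Suppose $i$ holds $H$, $j\ne i$ holds $H'$, and $H\notin\mathcal N(H')$. Claim 1 gives a jump by $i$ across some $G\notin\mathcal N(H')$ that retains the rest of the term. Since $H'\notin\mathcal N(G)$, it then gives a jump by $j$ across some $G'\notin\mathcal N(G)$. The resulting double jump is nonzero, contrary to (3). $\square$

Consequently, if a term involves at least two agents and at least two walls, then its walls are all exchange walls or all corner walls.

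**Claim 3.** *In no term do three distinct agents hold three distinct corner walls, one each.*

**Proof of the claim:** Suppose $i,j,k$ hold distinct corner walls $H_1,H_2,H_3$, respectively. Let $g$ be the part of the expansion in which at least two agents hold corner walls. By Claim 2, $g$ involves only corner walls. It has the same triple jumps across corner walls as $\psi_X$.

Apply Claim 1 to $g$ three times. It yields a jump by $i$ across $G_1\notin\{H_2,H_3\}$, then by $j$ across $G_2\notin\{G_1,H_3\}$, then by $k$ across $G_3\notin\{G_1,G_2\}$. Thus $\psi$ has a nonzero triple jump across three distinct corner walls. This is impossible by Lemma 4(b). $\square$

**Claim 4.** *Suppose that in some term $i\ne j$ both hold the corner wall $[X,Q]$, and that $Q$ is earlier than $X$. Then in this term there are no two distinct walls, both different from $[X,Q]$, one held by $i$ and the other by $j$.*

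**Proof of the claim:** Suppose there are. Take the part of the expansion in which both agents hold $[X,Q]$, delete these two factors, and call the result $g$. By Claim 2, each factor in $g$ depending on $R_i$ or $R_j$ belongs to a corner wall $[X,Q']$ with $Q'\cap Q=\emptyset$.

Apply Claim 1 twice, with singletons as the closed sets. We obtain a nonzero double jump of $g$, by $i$ across $[X,S]$ and by $j$ across $[X,T]$, with $S\ne T$. Fix the other agents' preferences accordingly. Some term of $g$ contains both walls, so $X,Q,S,T$ are pairwise disjoint by Claim 2.

Consider the subspaces of codimension two
$$K_i=\{w:w(X)=w(Q)=w(S)\},\qquad K_j=\{w:w(X)=w(Q)=w(T)\}.$$
Start from a generic point of the facet crossed by $i$. Change one coordinate in $Q$ to reach $K_i$, and perturb within $K_i$ so that the point lies only on walls containing $K_i$. This preserves all factors of $g$ for agent $i$ other than $h_{[X,S]}$.

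A small loop around $K_i$ at this point crosses each wall $H\supseteq K_i$ twice. Let $D_H$ be the sum of these two jumps, taken in the direction of the loop. Then $\sum_HD_H=0$. Define $D'_{H'}$ likewise for $j$ and $K_j$, and put $y(H,H')=D_HD'_{H'}\psi$. Every row and every column of this array sums to zero.

The only walls through $K_i$ with a normal of the form $\mathbf 1_P-\mathbf 1_{P'}$ are $[X,Q]$, $[X,S]$ and $[Q,S]$. The same holds for $K_j$ with $T$ in place of $S$. By Lemma 4, all other walls contribute zero to entries with $H\ne H'$.

We first compute the $X$-coordinate of $y([X,S],[X,T])$. Only terms in which $i$ holds $[X,S]$ and $j$ holds $[X,T]$ can contribute, and these consist of corner walls. Along the loop of $i$, only $h_{[X,S]}$ and $h_{[X,Q]}$ vary among their factors. Moreover,
$$D_{[X,S]}h_{[X,S]}=0,\qquad D_{[X,S]}\big(h_{[X,S]}h_{[X,Q]}\big)=\pm1.$$
The same applies to $j$. So the coordinate is, up to sign, the chosen double jump of $g$. By Lemma 4,
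$$y([X,S],[X,T])=\alpha\,(e_X-e_{XS}-e_{XT}+e_{ST}),\qquad\alpha\ne0.\tag{4}$$

Now consider column $[Q,T]$. Its entries in rows $[X,Q]$ and $[Q,S]$ are multiples of vectors from Lemma 4(b) with $C=Q$. They vanish because $\psi_Q\equiv0$. Hence $y([X,S],[Q,T])=0$, and row $[X,S]$ gives
$$y([X,S],[X,T])+y([X,S],[X,Q])=0.$$
The second vector is a multiple of $e_X-e_{XS}-e_{XQ}+e_{SQ}$, so its $ST$-coordinate is zero. This contradicts (4). $\square$

**Step 3: Realizing the terms.** For each term, we construct a union rule that selects only $X$ or later sets, and that selects $X$ exactly when $\prod_ih_{I_i}(R_i)=1$. Adding these rules with the coefficients $c(I_1,\dots,I_n)$ completes the proof.

**Case 1: At most one agent $i$ holds walls.** Let $i$ choose from the menu $\{X\}\cup\{Y_H:H\in I_i\}$. If no wall is held, this is the constant rule $X$.

**Case 2: Only one wall $H$ is held.** Use the binary vote that selects $X$ if all holders prefer it to $Y_H$, and $Y_H$ otherwise.

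In the remaining cases, at least two agents and at least two walls are involved.

**Case 3: The walls are exchange walls $[P_H,Q_H]$.** Put each wall with several holders in a group of its own. For each agent, put the walls that she alone holds, if any, in one group. By Claim 2, walls in different groups have disjoint supports.

For a group $\Gamma$, let $X_\Gamma=\bigcup_{H\in\Gamma}P_H$. Form a ballot with options
$$X_\Gamma\quad\text{and}\quad(X_\Gamma\setminus P_H)\cup Q_H\quad(H\in\Gamma).$$
For an agent's group, she chooses from this menu. For a shared wall, the ballot selects $X_\Gamma$ exactly when all holders prefer it. Add the constant ballot $X\setminus\bigcup_\Gamma X_\Gamma$ if this set is nonempty.

The union of these ballots is of type (U2). An agent prefers $X_\Gamma$ to the option indexed by $H$ exactly when $w(P_H)>w(Q_H)$, that is, when $h_H=1$. So $X$ is selected at the required profiles. Every other outcome has the same $\lambda$-weight and a smaller $\sigma$-value, and is therefore later.

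**Case 4: The walls are corner walls.** Join each agent to the walls she holds. By Claim 3, this bipartite graph has no matching of size three. By König's theorem, two vertices cover all its edges, and by assumption one vertex does not. Choose a cover of size two, containing a wall if possible. Each of its vertices defines a ballot.

- A wall $[X,Q]$ defines the vote that selects $X$ if all its holders prefer $X$ to $Q$, and $Q$ otherwise.
- An agent chooses from $X$ and the sets $Q$ such that she holds $[X,Q]$ and this wall is not in the cover.

We check (U3) using Claim 2. For a cover by two agents it is immediate. For a cover by two walls, these can be assigned to two distinct holders. For a cover by an agent and a wall, some other agent holds that wall. So the union is of type (U3), and it selects $X$ at the required profiles.

When the two winners differ, their union has weight $2\lambda(X)$ and is later than $X$. The only other possibility is that both ballots select the same $Q\ne X$. Then the cover consists of two agents $i,j$ who both hold $[X,Q]$.

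Suppose this $Q$ were earlier than $X$. By Claim 4, after deleting $[X,Q]$, either one of $I_i,I_j$ is empty or both are the same singleton. In either event there is a cover of size two containing $[X,Q]$, contrary to our choice. So $Q$ is later than $X$. This completes the proof of the theorem. $\square$

**Remark 2.** Step 3 uses only the conclusions of Claims 2–4. For each $X$ and each tuple of nbc sets satisfying those conclusions, fix the rule constructed there. These rules are linearly independent, because the earliest set each can select is its $X$, and their $X$-coordinates are distinct basis products. They thus form an explicit basis of the localized maps. Every strategy-proof PSCC has a unique representation in it.

## 4. Characterization of Strategy-proof PSCCs for Generic Assessments

**Definition 4.** The set $\Lambda$ is *generic* if neither of the following exists in $\mathcal A$:

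- pairwise disjoint $P,Q,P',Q'$ with $P\approx Q$ and $P'\approx Q'$;
- pairwise disjoint $C,Q,Q'$ with $C\approx Q\approx Q'$.

The set of all assessments is generic. So is any $\Lambda$ containing an assessment with distinct subset sums. The uniform assessment alone is not.

**Theorem 2.** *Let $\Lambda$ be generic. A PSCC $\varphi$ on $\mathcal S_\Lambda^n$ is strategy-proof if and only if*
$$\varphi=\kappa+\sum_{i\in N}\alpha_i\varphi^i+\sum_k\beta_kb^k,\tag{5}$$
*where $\kappa\in\mathbb R^{\mathcal A}$ is constant, all $\alpha_i,\beta_k\ge0$, each $\varphi^i$ is a strategy-proof PSCC depending only on $R_i$, and the $b^k$ are finitely many binary votes.*

*If $\Lambda$ is not generic, some deterministic strategy-proof rule has no representation (5), even with signed coefficients.*

*Proof.* (*If part*) Every summand in (5) satisfies (1).

(*Only-if part*) For generic $\Lambda$ no two walls are compatible. So only Cases 1 and 2 occur in the proof of Theorem 1, and $\varphi$ is a linear combination of ballots.

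A vote between disjoint $P,Q$ splits along two links, because
$$e_P-e_Q=(e_P-e_{PQ})+(e_{PQ}-e_Q)$$
and all three comparisons have the same supporters. Orient each link $\ell=(X,Y)$ once, and put $J_\ell=\{i:X\succ_iY\}$. Then
$$\varphi=\kappa+\sum_iu_i(R_i)+\sum_{\ell=(X,Y)}\gamma_\ell(J_\ell)(e_X-e_Y),$$
with localized $u_i$ and real functions $\gamma_\ell$ of coalitions.

Let $\mu_{i\ell}$ be the minimum of $\gamma_\ell(J\cup\{i\})-\gamma_\ell(J)$ over $J\subseteq N\setminus\{i\}$. Subtract $\sum_{i\in J}\mu_{i\ell}$ from $\gamma_\ell(J)$, and add $\mu_{i\ell}\mathbf 1[X\succ_iY](e_X-e_Y)$ to $u_i$. This preserves the representation and keeps $u_i$ localized. Now each $\gamma_\ell$ is nondecreasing, and each agent has zero increment at some coalition of the others.

Consider a jump of $u_i$ and a link $\ell$ in its expression (2). Choose the other agents' preferences so that the increment of $i$ in $\gamma_\ell$ is zero. The coefficient of $\ell$ is then the same for $u_i$ as for $\varphi$, so it is nonnegative. Thus $u_i$ is nonperverse, and it satisfies (1) by Lemma 5.

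The coordinate sum of $u_i$ is constant. After adding a constant vector that makes all its entries positive, $u_i$ is therefore a positive multiple of a strategy-proof PSCC. Finally, each $\gamma_\ell$ is a constant plus a nonnegative combination of the indicators of its upper level sets, and these define binary votes. Collecting constants gives (5).

For the last statement, take sets that violate Definition 4. Let agents 1 and 2 choose from the menus $\{P,Q\}$ and $\{P',Q'\}$, or from $\{C,Q\}$ and $\{C,Q'\}$, and select the union. This union rule has a nonzero double jump across distinct walls. No summand of (5) has one. $\square$

## 5. Characterization of Unanimous and Strategy-proof PSCCs on $\mathcal D_\Lambda$

In this section ties are allowed. We use Gibbard's (1977) random dictatorship theorem in its unanimity form (see Sen, 2011): for $m\ge3$, every unanimous and strategy-proof rule from profiles of arbitrary strict rankings of $A$ to lotteries on $A$ is a random dictatorship.

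**Theorem 3.** *Suppose $\Lambda$ contains a nonuniform assessment $\lambda$. A PSCC on $\mathcal D_\Lambda^n$ is unanimous and strategy-proof if and only if it is a random dictatorship.*

*Proof.* Random dictatorships have both properties. Conversely, let $\varphi$ have them. The first two steps take place on $\mathcal S_\lambda^n$.

**Step 1: $\varphi$ depends only on the tops.** For $y\in\mathbb R^{\mathcal A}$, put $\nu(y)=\sum_Zy_Zp_Z$. Every vector displayed in Lemma 4 has $\nu=0$.

Let $R_i,R_i'$ be adjacent across $H$ and have the same top, and let $y$ be the jump at some $R_{-i}$. Move each other agent, without crossing $H$, to whichever of $R_i,R_i'$ lies on her side. By Lemma 4, this leaves $\nu$ of the jump unchanged. At the end the jump is zero by unanimity. So $\nu(y)=0$.

In (2), all coefficients of $y$ are nonnegative and all the vectors $p_X-p_Y$ point in the same direction. Hence $y=0$. The region with a given top is convex, which proves the step.

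**Step 2: Only singletons are selected.** An agent can change her top from $\{a\}$ to $\{c\}$ by crossing the wall $[\{a\},\{c\}]$. By Lemma 2, this preserves the total probability of sets with at least three elements. It also preserves the total probability of sets containing any given $b\notin\{a,c\}$. Starting from unanimous profiles, we conclude that selected sets have at most two elements, and that each element is some agent's best alternative.

Consider $\{a,b\}$. Since $\lambda$ is nonuniform and $m\ge3$, some $c\notin\{a,b\}$ differs in weight from $a$ or from $b$. Say $\lambda(c)\ne\lambda(a)$. Move every agent with top $\{a\}$ to top $\{c\}$. The only nontrivial class of this wall is $\{\{a\},\{a,c\},\{c\}\}$, so $\varphi_{\{a,b\}}$ does not change. It ends at zero, so it was zero.

Thus $\varphi$ induces a unanimous and strategy-proof rule on strict rankings of $A$. By Gibbard's theorem, $\varphi$ agrees on $\mathcal S_\lambda^n$ with a random dictatorship $\pi$.

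**Step 3: Extension to $\mathcal D_\Lambda^n$.** Use induction on the number of agents with preferences outside $\mathcal S_\lambda$. Let $i$ be such an agent, with top $\{a\}$. For $b\ne a$, choose $R_i^b\in\mathcal S_\lambda$ with top $\{a\}$ and worst set $\{b\}$. By induction, $\varphi(R_i^b,R_{-i})=\pi(R_N)$.

Strategy-proofness at $R_i^b$ gives $\varphi_{\{b\}}(R_N)\ge\pi_{\{b\}}(R_N)$. Strategy-proofness at $R_i$ gives the same inequality for $\{a\}$. The right-hand sides sum to one, so $\varphi(R_N)=\pi(R_N)$. $\square$

## 6. Discussions

### 6.1 Negative coefficients

For no $\Lambda$ can "affine" be replaced by "convex" in Theorem 1, even if all deterministic strategy-proof rules are admitted. Let $\varphi$ select each of agent 1's two best sets among $\{a\},\{b\},\{c\}$ with probability $\frac12$. This rule is strategy-proof. Writing $M_B$ for her menu rule over the singletons in $B$, we have
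$$\varphi=\tfrac12\big(M_{\{a,b\}}+M_{\{a,c\}}+M_{\{b,c\}}-M_{\{a,b,c\}}\big).$$

Suppose $\varphi$ were a mixture of deterministic strategy-proof rules, and fix the other agents' preferences. Each component is then a menu rule over some of the three singletons. It never selects the worst of the three, so it has at least two options. Say one component offers $\{a\}$ and $\{b\}$. Change the ranking from $a,b,c$ to $b,a,c$. The probability of $\{a\}$ falls in this component and rises in none. But it does not change under $\varphi$, a contradiction.

The constant in (5) must also be allowed negative entries. Let agents 1 and 2 each choose between $\{a\}$ and $\{b\}$, and select the union. This rule is strategy-proof on $\mathcal D_U$. It is deterministic, has three outcomes and depends on two agents. So it is not a mixture of unilateral rules and binary votes.

### 6.2 Connection with Karmokar, Kumar and Sadhukhan (2026)

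Theorem 3 and their results on $\mathcal D_E$ together describe the unanimous and strategy-proof PSCCs for every $\Lambda$. Lemma 4 also explains why three alternatives are exceptional on $\mathcal D_E$.

Let $\lambda$ be uniform, let $\varphi$ be unanimous and strategy-proof, and consider strict profiles. Step 1 and the first paragraph of Step 2 above still apply. Let $N_a$ be the coalition with top $\{a\}$. By Lemma 2, $\varphi_{\{a\}}$ depends only on $N_a$, and the total probability of $\{a\},\{a,b\},\{b\}$ is preserved across $[\{a\},\{b\}]$. It follows that one function $g$ satisfies
$$\varphi_{\{a\}}=g(N_a),\qquad\varphi_{\{a,b\}}=g(N_a\cup N_b)-g(N_a)-g(N_b)$$
for all distinct $a,b$. This is their coalition-weighted form.

If $m\ge4$, three agents can leave the top $\{a\}$ across three different walls. By Lemma 4(b) the triple jump vanishes, so all third differences of $g$ vanish. Then $g$ is a sum of weights on agents and pairs of agents, and $\varphi$ is random bi-dictatorial.

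If $m=3$, only two such walls exist and this restriction disappears. The additional rules are not mixtures of deterministic strategy-proof rules. By Theorem 1, on strict profiles they are nevertheless affine combinations of such rules.

## Appendix. Proofs of Lemmas 2–4

**Proof of Lemma 2.** The vector $p_X-p_Y$ takes the values
$$\frac1{\lambda(X)}\ \text{on }X\setminus Y,\qquad\frac1{\lambda(X)}-\frac1{\lambda(Y)}\ \text{on }X\cap Y,\qquad-\frac1{\lambda(Y)}\ \text{on }Y\setminus X,$$
and is zero elsewhere. In the first case these are three distinct nonzero values, listed in decreasing order. So any nonzero multiple of the vector determines $\{X,Y\}$.

Otherwise the vector has exactly two nonzero values, a positive one on a set $P$ and a negative one on a set $Q$. It is orthogonal to $\lambda$, so it is a multiple of $p_P-p_Q$. The possibilities for $(X,Y)$ are $(P,Q)$, $(P,PQ)$, $(PQ,Q)$ and $(PW,QW)$, the last requiring $\lambda(P)=\lambda(Q)$. Conversely, all these pairs tie on $[P,Q]$. $\square$

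**Proof of Lemma 3.** (1) Let $w$ represent an order in $\mathcal S_\lambda$ with upper contour set $U$. For a suitable $t$, the vector $z=w-t\lambda$ has $z(Z)>0$ for $Z\in U$ and $z(Z)<0$ otherwise. Under $\lambda'$, a generic vector near $z$ represents a strict order with upper contour set $U$.

A vector in $\mathbb R^{\mathcal A}$ is determined by its sums over the upper contour sets of one strict order. So a localized map that vanishes on $\mathcal S_{\lambda'}^n$ vanishes everywhere, as we see by freeing the agents one at a time.

(2) Take $w$ on the common facet and on no other wall. Let $t$ be the common value of the members of $L$, and put $z=w-t\lambda$. Then $z(Z)=0$ exactly for $Z\in L$.

The class $L$ is a pair or a triple $\{P,PQ,Q\}$. So it is contained in a class of a wall $G$ of $\lambda'$, and $z\in G$. Every member $Z$ of that class has $z(Z)=0$, so the class equals $L$.

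Take a generic point of $G$ near $z$. The two chambers adjacent there rank exactly the sets with $z(Z)>0$ above $L$, as do $R$ and $R'$. They also order $L$ in the same two opposite ways as $R$ and $R'$. Label them accordingly. $\square$

**Proof of Lemma 4.** We have $y\in V_H\cap V_{H'}$. Consider an affine plane parallel to the normals of $H$ and $H'$ that contains some $p_Z$ with $y_Z\ne0$. Each class meeting the support of $y$ meets it at least twice, and classes of the two walls share at most one set. So the plane contains at least two nontrivial classes of each wall. By Lemma 2, $H=[P,Q]$ with $\lambda(P)=\lambda(Q)$, and similarly for $H'$.

Index the nontrivial $H$-classes by $W$, with $W=\emptyset$ for the triple. For distinct $W_1,W_2,W_3$, the four vectors
$$\mathbf 1_P-\mathbf 1_Q,\qquad\mathbf 1_P+\mathbf 1_{W_k}\quad(k=1,2,3)$$
are linearly independent, since no three vertices of a cube are collinear. The linear span of the plane has dimension three. So the plane contains exactly two nontrivial classes of each wall. On this plane, $y$ is therefore a multiple of the alternating sum over the vertices of a parallelogram.

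The two sides lying in $H$-classes have equal length. In units of $\mathbf 1_P-\mathbf 1_Q$, the side $\{PW,QW\}$ has length $1/(\lambda(P)+\lambda(W))$. The sides $\{P,PQ\}$ and $\{PQ,Q\}$ have length $1/(2\lambda(P))$, and $\{P,Q\}$ has length $1/\lambda(P)$. This leaves two possibilities.

- The sides are $\{PW,QW\}$ and $\{PW',QW'\}$ with $\lambda(W)=\lambda(W')$. Then $H'=[W\setminus W',W'\setminus W]$, and we are in case (a).
- After possibly exchanging $P$ and $Q$, they are $\{P,PQ\}$ and $\{PW,QW\}$ with $\lambda(W)=\lambda(P)$. Then $H'=[P,W]$, and we are in case (b) with $C=P$.

The pair of walls determines which case occurs, and in case (b) it determines the parallelogram. If the vector in (b) lies in $V_G$, then $C$ shares its $G$-class with $CQ$ or $CQ'$. Hence $G\in\{H,H'\}$.

It remains to show that $P\approx Q$; the argument for $H'$ is symmetric. Suppose $\lambda'(P)\ne\lambda'(Q)$ for some $\lambda'\in\Lambda$. Let $i$ and $j$ be the agents crossing $H$ and $H'$. View the jump of $j$ as a function $\xi$ of $R_i\in\mathcal S_\Lambda$. It is localized and takes values in $V_{H'}$. Its jump $y$ across $H$ is nonzero on some $H$-class $L$.

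By Lemma 3(2) and localization, $\xi$ has a jump across a wall $G$ of $\lambda'$ that agrees with $y$ on $L$. By Lemma 2 applied to $\lambda'$, the class $L$ is the only nontrivial $G$-class. So this jump is a nonzero vector of $V_{H'}$ supported on $L$. That is impossible, because each $H'$-class meets $L$ at most once. $\square$
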